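\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[bf,small,raggedright,compact]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Surf}{Surf}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cof}{cof}

\title{Approximating a Minimum Intersecting Polytope with One Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kisfaludi-Bak, Naranjo, and Odak recently obtained efficient approximation
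schemes, in fixed dimension, for the least volume or surface area of a convex
polytope that meets given semialgebraic sets of bounded degree. We give a short
proof of their theorem. Working with few facets instead of few vertices lets us
treat surface area exactly, as the largest root of a polynomial, and for either
objective the algorithm reduces to solving one first-order formula.
\end{abstract}

\section{Introduction}

Suppose that each point of a finite set is known only to lie in some region. How
small can the convex hull of the points be? In this model of \emph{imprecise
points}~\cite{LvK}, the answer is given by the smallest convex polytope that
meets all the regions. Size may be measured by volume or by surface area, and the
two measures can lead to different polytopes~\cite{ABKS}.

Most work on the problem concerns the plane. Rappaport~\cite{Rappaport} studied
the perimeter when the regions are segments, and L\"offler and van
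Kreveld~\cite{LvK} treated area and perimeter for several kinds of simple
regions. Dumitrescu and Jiang~\cite{DJ} found an approximation scheme for the
perimeter when the regions are convex polygons, and showed that nonconvex
polygons make the problem NP-hard. For convex polygons, Antoniadis, de Berg,
Kisfaludi-Bak, and Skarlatos~\cite{ABKS} obtained fully polynomial schemes for
both measures.

Kisfaludi-Bak, Naranjo, and Odak~\cite{KNO} then gave efficient polynomial-time
approximation schemes for semialgebraic regions of bounded degree in every fixed
dimension. Their plan, which we keep, is to list grid polytopes and to search
their affine images by the methods of Basu, Pollack, and Roy~\cite{BPR}. They
obtain the grid polytopes from a theorem of Nasz\'odi, Nazarov, and
Ryabogin~\cite{NNR} and a rounding lemma. The main obstacle is that surface area
is a long sum of square roots. To get around it, they normalize the cofactor
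matrix of the affine map, bound the normalized sum from below by a singular-value
estimate, and replace the square root by an approximating polynomial. Solutions
of cost zero then need an algorithm of their own. This raises a question.

\begin{center}
\textbf{Question.} \emph{Can the affine images, degenerate or not, be searched
with the true objective function?}
\end{center}

We show that they can, and the steps just listed become unnecessary. Apart from
standard facts about convex sets, the resulting proof uses only John's ellipsoid
theorem and textbook algorithms for the theory of the reals.

\subsection{Our results}

The input is a family $\cS=\{S_1,S_2,\ldots\}$ of finitely many nonempty
semialgebraic subsets of $\R^d$. Each is given by a quantifier-free formula whose
polynomials have degree at most $r$, and $n$ bounds the number of sets plus the
total length of the formulas. A compact convex set is \emph{feasible} if it meets
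every $S_i$. Its \emph{cost} is its volume or its surface area, according to the
problem at hand, and $\OPT$ is the infimum of the costs of feasible sets. As
in~\cite{KNO}, we work on the real RAM.

\begin{theorem}[Approximation schemes]\label{thm:main}
Fix $d\ge2$, $r\ge1$, and either of the two costs. There is a deterministic
algorithm that, given $\cS$ and $0<\eps\le1/2$, runs in time
\[
  2^{O_d(\eps^{-(d-1)/2}\log(1/\eps))}\,(nr)^{O(d^5)}
\]
and returns a feasible polytope of cost at most $(1+\eps)\OPT$ whenever such a
polytope exists.
\end{theorem}

This contains Theorem~1 of~\cite{KNO}, which is stated for closed sets and with
the exponent $O(d^6)$. The polytope in question exists unless $\OPT$ is zero and
is not attained. That case is not considered in~\cite{KNO}, but it can occur for
unbounded sets: the points $(0,0)$ and $(1,0)$ and the hyperbola $x_1x_2=1$ are
met by triangles of arbitrarily small area, but by no segment. The nearly
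matching conditional lower bound of~\cite{KNO} is a separate result, and we do
not revisit it.

\subsection{Overview of the techniques}

\paragraph{The shapes.}
We list the polytopes defined by $m=O_d(\eps^{-(d-1)/2})$ inequalities with
coefficients on a grid. That so few facets suffice to approximate a convex body
is a theorem of Dudley~\cite{Dudley}. We prove the grid version directly, by
choosing nearest neighbors of a net. This method goes back to Dudley and to
Bronshteyn and Ivanov~\cite{BI}, and we use the form for finite point sets known
from the coreset constructions of Chan~\cite{Chan} and Yu et al.~\cite{YAPV}.
Applied to the grid points of the polar body, it approximates and rounds in one
step. Flat solutions arise as singular images of the same shapes.

\paragraph{The cost.}
A sum of $m$ square roots is the largest root of a polynomial of degree $2^m$,
the product over all choices of signs. This classical product is used, for
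example, by Nie, Parrilo, and Sturmfels~\cite[Lemma~2.1]{NPS} to describe
$k$-ellipses. Our main observation is that its degree is affordable here. With a
fixed number of variables, quantifier elimination is polynomial in the degree,
and listing the shapes already takes more than $2^m$ steps. This is why we bound
the number of facets. A polytope with $m$ vertices, as used in~\cite{KNO}, can
have $\Theta(m^{\lfloor d/2\rfloor})$ of them.

\paragraph{The search.}
By a standard device, one quantified real variable can serve as the index of an
input set, so that all the sets share the same $d$ variables for their contact
points. The whole problem then fits into a formula with $O(d^2)$ variables.

\section{Preliminaries}

We write $\B$ for the closed Euclidean unit ball. The first tool is John's
theorem, applied within the affine hull of a set. For a single point, take $A=0$.

\begin{theorem}[\cite{John}]\label{thm:john}
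For every nonempty compact convex set $K\subset\R^d$ there are a $d\times d$
matrix $A$, possibly singular, and a vector $t$ such that
$A\B+t\subseteq K\subseteq dA\B+t$.
\end{theorem}

The second tool is quantifier elimination together with the computation of sample
points. The length of a formula counts its atoms and connectives.

\begin{theorem}[{\cite[Theorem~14.16 and Chapter~13]{BPR}}]\label{thm:bpr}
Consider a prenex formula over the reals with $\ell\ge1$ free variables, whose
length and degrees are at most $N$, where $N\ge2$.
\begin{enumerate}
\item[(a)] If it has $\omega\le3$ quantifier blocks, of sizes
$p_1,\ldots,p_\omega$, then an equivalent quantifier-free formula can be computed
in time $N^{O(\ell p_1\cdots p_\omega)}$. Its length and degrees obey the same
bound.
\item[(b)] If it has no quantifiers, then in time $N^{O(\ell)}$ one can find a
point that satisfies it or decide that there is none.
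\end{enumerate}
\end{theorem}

As usual, the point in~(b) is represented exactly: its coordinates are rational
functions of a specified real root of a univariate polynomial. A coordinate can
be compared with a given number in time polynomial in the size of this
representation.

\paragraph{Volume and surface area.}
On nonempty compact convex sets, both costs are continuous, invariant under
translation, monotone under inclusion, and homogeneous of degree $d$ or
$d-1$~\cite{Schneider}. By continuity, the surface area of a flat set is twice
its $(d-1)$-volume. Let $Q$ be a polytope with the origin in its interior. For
each facet $F$, let $\nu_F$ be the outer normal of length $\Vol_{d-1}(F)$. With
$\cof(A)$ denoting the matrix of cofactors of $A$, we have the formulas also used
in~\cite{KNO}:
\begin{equation}\label{eq:cost}
  \Vol(AQ+t)=|\det A|\,\Vol(Q),\qquad
  \Surf(AQ+t)=\sum_F\|\cof(A)\,\nu_F\|.
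\end{equation}
For invertible $A$ the terms of the sum are the areas of the facets $AF$, and the
singular case follows by continuity. If $F$ lies in the hyperplane $\ip ay=1$,
then $\nu_F=d\,\Vol(\conv(F\cup\{0\}))\,a$. So in fixed dimension we can compute
$\Vol(Q)$ and all $\nu_F$ from the inequalities of $Q$ in polynomial time, by
triangulation.

\section{A Structural Theorem for Grid Halfspaces}

Let $k$ be the least positive integer with $k^2\ge18d^3/\eps$, and put
\[
  \delta=\frac{2d^2}{k^2},\qquad \rho=\frac1{1-3\delta},\qquad
  m=2dk^{d-1},\qquad G=\B\cap\frac1{k^2}\Z^d .
\]
Since $3(d+1)\delta\le\eps/2$, Bernoulli's inequality gives
$\rho^{d+1}\le(1-\eps/2)^{-1}\le1+\eps$. A \emph{template} is a bounded set of
the form
\[
  \{y\in\R^d:\ip{a_1}{y}\le1,\ \ldots,\ \ip{a_m}{y}\le1\}
  \qquad\text{with } a_1,\ldots,a_m\in G .
\]
It is a polytope that contains $\B$ and has at most $m$ facets.

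\begin{lemma}\label{lem:template}
For every compact convex set $L$ with $\B\subseteq L\subseteq d\B$, some template
$Q$ satisfies $L\subseteq Q\subseteq\rho L$.
\end{lemma}

\begin{proof}
The polar body $L^\circ=\{a:\ip ay\le1\text{ for all }y\in L\}$ is convex, and
$\frac1d\B\subseteq L^\circ\subseteq\B$. Cut each facet of the cube $C=[-2,2]^d$
into $k^{d-1}$ congruent cubes, and let $X$ be the set of their $m$ centers.
Every point of $\partial C$ has squared distance at most $4d/k^2=2\delta/d$ from
$X$. For each $x\in X$, let $a_x$ be a point of $G\cap L^\circ$ nearest to $x$,
and define
\[
  Q=\{y:\ip{a_x}{y}\le1\text{ for all }x\in X\}.
\]
Then $L\subseteq Q$. To show that $Q\subseteq\rho L$, and hence also that $Q$ is
bounded, it suffices to find for each $y\in\partial L$ an $x\in X$ with
$\ip{a_x}{y}\ge1-3\delta$.

A supporting hyperplane of $L$ at $y$ gives a point $b\in L^\circ$ with
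$\ip by=1$. By convexity, $L^\circ$ contains the ball
$(1-\delta)b+\frac\delta d\B$. This ball has radius $2d/k^2$, so it contains a
point $a\in G$. Since $\|y\|\le d$, we have $\ip ay\ge1-2\delta$.

The ray from $a$ in direction $y$ meets $\partial C$ at a point $a+\lambda y$.
Here $\lambda\ge1/d$, because this point has norm at least $2$ while $\|a\|\le1$.
Choose $x=a+\lambda y+e\in X$ with $\|e\|^2\le2\delta/d$, and put $v=a-a_x$. As
$a$ was a candidate for $a_x$,
\[
  0\le\|x-a\|^2-\|x-a_x\|^2
   =\|\lambda y+e\|^2-\|\lambda y+e+v\|^2
   =\|e\|^2-\|e+v\|^2-2\lambda\ip vy .
\]
Thus $\ip vy\le\|e\|^2/(2\lambda)\le\delta$, and
$\ip{a_x}{y}=\ip ay-\ip vy\ge1-3\delta$.
\end{proof}

\begin{theorem}[Structural theorem]\label{thm:structure}
Every nonempty compact convex set $K\subset\R^d$ lies in an affine image $AQ+t$
of a template with $\cost(AQ+t)\le\rho^d\cost(K)$.
\end{theorem}

\begin{proof}
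Take $A$ and $t$ from Theorem~\ref{thm:john}, and let
$L=\{y\in d\B:Ay+t\in K\}$. Whether or not $A$ is invertible, $L$ is compact and
convex, $\B\subseteq L\subseteq d\B$, and $AL+t=K$. The template of
Lemma~\ref{lem:template} therefore satisfies
$K\subseteq AQ+t\subseteq\rho(K-t)+t$, and the last set costs at most
$\rho^d\cost(K)$.
\end{proof}

\section{Finding an Affine Image with One Formula}

We first describe the cost of an affine image by a single polynomial.

\begin{lemma}\label{lem:root}
For each template $Q$ we can compute, in time $2^{O_d(m)}$, a polynomial $P(A,z)$
of degree at most $d2^m$ such that, for all $A$ and $t$, the largest real root of
$P(A,\cdot)$ is $\cost(AQ+t)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cost}, the cost has the form $\sqrt{g_1(A)}+\cdots+\sqrt{g_M(A)}$,
where $M\le m$ and the $g_i$ are known nonnegative polynomials of degree at most
$2d$. (For volume, $M=1$.) Set $p_0=z$. Given $p_{i-1}(A,z)$, the product
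$p_{i-1}(A,z+w)\,p_{i-1}(A,z-w)$ is even in the new variable $w$. Replace $w^2$
by $g_i(A)$ in it, and call the resulting polynomial $p_i(A,z)$. By induction,
\[
  p_i(A,z)=\prod_{\pm}\Bigl(z\pm\sqrt{g_1(A)}\pm\cdots\pm\sqrt{g_i(A)}\Bigr),
\]
where the product runs over all $2^i$ choices of signs. Hence $P=p_M$ has the
required largest root. If we give $z$ and $w$ weight $d$ and the entries of $A$
weight $1$, each step at most doubles the weighted degree. So all polynomials in
the computation have degree at most $d2^m$ in at most $d^2+2$ variables, and they
can be expanded in time $2^{O_d(m)}$.
\end{proof}

List the templates $Q_1,\ldots,Q_J$ by running through $G^m$ and discarding the
unbounded polyhedra. Then $J\le(2k^2+1)^{dm}$. Let $P_h$ be the polynomial of
Lemma~\ref{lem:root} for $Q_h$. For real variables $j$ and $s$, a matrix $A$, and
a vector $t$, let $\Phi(j,A,t,s)$ be the formula
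\[
\begin{aligned}
  \forall z\in\R\ \ \exists y\in\R^d:\quad
  &\bigvee_{h=1}^{J}\Bigl[\,j=h\ \wedge\ y\in Q_h\ \wedge\
      \bigl(P_h(A,z)=0\Rightarrow z\le s\bigr)\Bigr]\\
  {}\wedge{}\ &\bigwedge_{i=1}^{|\cS|}\Bigl[\,z=i\ \Rightarrow\ Ay+t\in S_i\Bigr].
\end{aligned}
\]

\begin{lemma}\label{lem:formula}
The formula $\Phi(j,A,t,s)$ holds if and only if $j\in\{1,\ldots,J\}$ and
$AQ_j+t$ is feasible and has cost at most $s$.
\end{lemma}

\begin{proof}
If $\Phi$ holds, then $j$ is the index of a template. Taking $z=i$ shows that
$AQ_j+t$ meets $S_i$, and taking $z$ to be the largest root of $P_j(A,\cdot)$
shows that the cost is at most $s$. Conversely, for $z=i\in\{1,\ldots,|\cS|\}$
choose $y\in Q_j$ with $Ay+t\in S_i$, and for any other $z$ choose $y=0$.
\end{proof}

\paragraph{Algorithm.}
Let $\Lambda(s)$ be the formula
\[
  \forall j',A',t',s':\quad \Phi(j',A',t',s')\ \Rightarrow\ s\le\rho s' .
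\]
Eliminate the quantifiers from $\Phi$ and from $\Lambda$ by
Theorem~\ref{thm:bpr}(a). Use Theorem~\ref{thm:bpr}(b) to find a solution of
\begin{equation}\label{eq:final}
  \Phi(j,A,t,s)\ \wedge\ \Lambda(s),
\end{equation}
and return the polytope $AQ_j+t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the set of values $s$ that occur in solutions of $\Phi$, and let
$\sigma=\inf U$. By Lemma~\ref{lem:formula}, every element of $U$ is at least
$\OPT$. By the same lemma and Theorem~\ref{thm:structure}, $U$ contains
$\rho^d\cost(K)$ for every feasible $K$. Hence $\OPT\le\sigma\le\rho^d\,\OPT$.
The formula $\Lambda(s)$ says that $s\le\rho\sigma$. So any solution
of~\eqref{eq:final} gives a feasible polytope of cost at most
\[
  s\le\rho\sigma\le\rho^{d+1}\,\OPT\le(1+\eps)\,\OPT .
\]
If $\sigma>0$, a solution exists because $\rho>1$. If $\sigma=0$, then $\OPT=0$.
A polytope as in the theorem, if there is one, then has cost zero, so $0\in U$
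and again a solution exists.

It remains to bound the running time. The formulas have length $O(Jm+n)$ and
degree at most $\max\{2r,d2^m\}$. Both quantities are at most
\[
  N=2^{O_d(m\log k)}\,nr=2^{O_d(\eps^{-(d-1)/2}\log(1/\eps))}\,nr ,
\]
and the formulas can be written down in time $N^{O(d^2)}$. The formula $\Phi$ has
$d^2+d+2$ free variables and blocks of sizes $1$ and $d$. In prenex form,
$\Lambda$ has one free variable and blocks of sizes $d^2+d+2$, $1$, and $d$. Each
elimination therefore takes time $N^{O(d^3)}$. This turns~\eqref{eq:final} into a
quantifier-free formula in $O(d^2)$ variables, of length and degree $N^{O(d^3)}$,
which we solve in time $N^{O(d^5)}$. Reading off $j$ and mapping the vertices of
$Q_j$ fits within the same bound.
\end{proof}

\section*{Use of AI}
This paper, including its proofs, was written by the AI system Claude. The proofs
have not been formally verified.

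\end{document}
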